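\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Optimal lower bounds on magnetic double-well tunneling\\ at large well separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two copies of a bounded, compactly supported real potential, placed a distance $2d$ apart in a constant magnetic field of arbitrary strength $B>0$. For every function $\omega(d)\to\infty$ we bound the hopping coefficient and the eigenvalue splitting from below by $e^{-Bd^2-\omega(d)d}$, outside a set of separations of density zero. The bound holds at every discrete energy level of the single well. At a degenerate level it controls the least singular value of the hopping matrix and the central gap of the eigenvalue cluster. The remainder is optimal: for each $B>0$ there is a smooth nonpositive well for which, whatever the constant $L$, the bound $e^{-Bd^2-Ld}$ fails on a set of positive lower density. The largest possible density of this set decays exponentially in $L$, and we determine the rate up to absolute constants.
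\end{abstract}

\section{Introduction}

A bound state of a potential well produces two nearby energy levels when a second copy of the well is placed far away. The distance between these levels is the rate at which a particle tunnels from one well to the other. Without a magnetic field, positivity of the ground state gives lower bounds on this rate \cite{Sim84,HS84}. With a magnetic field, the interaction of the wells is an oscillatory integral, and contributions to it may cancel, as was already seen in \cite{HS87}.

Most results for compactly supported wells concern deep wells in a strong field at a fixed distance. For radial wells the splitting is bounded below and its asymptotics are known \cite{FSW22,HK24,Mor24}. Fefferman, Shapiro and Weinstein found nonradial wells for which it vanishes \cite{FSW25a}, and proved a lower bound for couplings outside a set of density zero \cite{FSW25b}. Buck, Fefferman, G\'omez-Serrano, Hayat, Shapiro and Weinstein then constructed a single potential for which it vanishes at infinitely many couplings \cite{BFG+26}. They also announce an oscillatory formula for the hopping coefficient of that potential at large separation, which points to zeros at arbitrarily large distances. One should therefore expect a general lower bound to have an exceptional set.

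The closest work to ours is that of Fefferman, Kwon, Shapiro and Weinstein \cite{FKSW26}, who fix the well and the field $B$ and let the separation $2d$ grow. For the ground state of a smooth nonpositive well, and for $B$ sufficiently small, they bound hopping and splitting below by
\begin{equation}\label{eq:old}
e^{-Bd^2-Cd^{1+\delta}},\qquad 0<\delta<1,
\end{equation}
outside a set of density zero. Their result leaves open whether the field must be small, and whether one may take $\delta=0$.

We answer both questions. No restriction on the field is needed, nor on the sign or smoothness of the well, nor on the choice of discrete energy level. The remainder $d^{1+\delta}$ can be replaced by $\omega(d)d$, with $\omega$ tending to infinity as slowly as we please. It cannot be replaced by a constant multiple of $d$.

\subsection{Framework and main results}

We identify $\RR^2$ with $\CC$. Fix $B>0$ and a real potential $V\in L^\infty(\RR^2)$ supported in $\{|x|\le a\}$. With $P=-i\nabla$, $X^\perp=(-X_2,X_1)$ and a real number $d>a$, put
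\[
K=\Big(P-\frac B2X^\perp\Big)^2,\qquad h=K+V,\qquad H=K+V_-+V_+,\qquad V_\pm(x)=V(x\mp d).
\]
In the notation of \cite{FKSW26}, $B=b\lambda$, $V=\lambda^2v$ and $d=d_1$. The magnetic translations
\[
(T_uf)(x)=e^{-i\frac B2x\wedge u}f(x-u),\qquad x\wedge u=x_1u_2-x_2u_1,
\]
commute with $K$. The essential spectrum of $h$ consists of the Landau levels $B(2n+1)$, $n\ge0$.

Let $E$ be any eigenvalue of $h$ that is not a Landau level. It is isolated and has finite multiplicity $m$. If $V\le0$ and $V\not\equiv0$, the ground-state energy is such an eigenvalue for every $B$, since a Gaussian trial state has energy below $B$. Choose an orthonormal basis $\varphi_1,\dots,\varphi_m$ of the eigenspace and define the \emph{hopping matrix}
\[
\rho_{jl}(d)=\ip{T_{-d}\varphi_j}{(H-E)T_d\varphi_l}=\ip{V\varphi_j}{T_{2d}\varphi_l}.
\]
Inner products are antilinear in the first slot. Let $s_1(d)\ge\dots\ge s_m(d)$ be the singular values of $\rho(d)$. For $m=1$, $\rho$ is the usual hopping coefficient and $s_m=|\rho|$. For $L\ge0$ set
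\[
Z_L=\{d>a:\ s_m(d)<e^{-Bd^2-Ld}\}.
\]
We write $|Z|$ for Lebesgue measure, and say that $Z$ has density zero if $|Z\cap[0,R]|=o(R)$.

\begin{thm}\label{thm:hop}
There are absolute constants $c_0,C_0>0$ with the following property. For all $B,V,E$ as above there is $R_0$ such that
\begin{equation}\label{eq:dist}
|Z_L\cap[R,2R]|\le C_0R\exp\Big(-\frac{c_0L}{maB}\Big)\qquad(R\ge R_0,\ L\ge0).
\end{equation}
Consequently, for every measurable function $\omega(d)\to\infty$,
\begin{equation}\label{eq:main}
s_m(d)\ge e^{-Bd^2-\omega(d)d}
\end{equation}
outside a set of density zero. If $\omega(d)\ge 2c_0^{-1}maB\log d$ for large $d$, then \eqref{eq:main} holds outside a set of finite measure.
\end{thm}

In particular, the exceptional set for \eqref{eq:old} has finite measure. The bound passes to the spectrum of $H$.

\begin{thm}\label{thm:split}
Let $g=\frac12\operatorname{dist}(E,\sigma(h)\setminus\{E\})$. For large $d$, the spectrum of $H$ in $[E-g,E+g]$ consists of $2m$ eigenvalues $E_1\le\dots\le E_{2m}$, counted with multiplicity, and for $1\le j\le m$
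\begin{equation}\label{eq:levels}
E_j=E-s_j(d)+O(e^{-\frac43Bd^2}),\qquad E_{2m+1-j}=E+s_j(d)+O(e^{-\frac43Bd^2}).
\end{equation}
If $E=\inf\sigma(h)$, these are the lowest eigenvalues of $H$. Put $\Delta(d)=E_{m+1}-E_m$. For every measurable $\omega(d)\to\infty$,
\[
\Delta(d)\ge e^{-Bd^2-\omega(d)d}
\]
outside a set of density zero. This set has finite measure if $\omega(d)\ge2c_0^{-1}maB\log d$ for large $d$. Moreover, \eqref{eq:dist} holds with $\Delta$ in place of $s_m$ for large $R$ and $0\le L\le BR/4$.
\end{thm}

For a simple ground state, $\Delta$ is the difference of the two lowest eigenvalues of $H$. When $m>1$, the theorem shows that each of the $2m$ levels moves away from $E$; we make no claim about the gaps among the lower $m$ or among the upper $m$ levels.

Our last result shows that the condition $\omega\to\infty$ is necessary, and that \eqref{eq:dist} is sharp for $m=1$ apart from the values of the absolute constants.

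\begin{thm}\label{thm:sharp}
There are absolute constants $c_1,C_1>0$ with the following property. Let $B,a>0$. Let $V_0$ be smooth, radial, nondecreasing in $|x|$, negative for $|x|<a$ and zero for $|x|\ge a$. For every $k\ge0$ and $\varepsilon>0$ there is a smooth $V\le0$, supported in $\{|x|\le a\}$, with $\|V-V_0\|_{C^k}<\varepsilon$, whose ground state is simple and satisfies
\[
\big|\{d\in[R,2R]:\ \max(|\rho(d)|,\Delta(d))<e^{-Bd^2-Ld}\}\big|\ge c_1R\exp\Big(-\frac{C_1L}{aB}\Big)
\]
for every $L\ge0$ and all $R\ge R_0(L)$.
\end{thm}

The potential $V$ depends on $B$ but not on $L$, and $B$ may be as small as we like. For this potential, \eqref{eq:old} with $\delta=0$ fails on a set of positive lower density for every $C$.

\subsection{Analytic continuation past the imaginary axis}

We follow \cite{FKSW26} in using the Landau resolvent kernel to continue $e^{Bd^2}\rho(d)$ to complex $d$, and in then applying a factorization argument of the kind introduced for this problem in \cite{FSW25b}. Three further ideas are needed.

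First, the sectors in \cite{FKSW26} have opening less than $\pi$, and this causes the loss $d^\delta$. The hopping matrix continues, with exponential type, to a sector of opening $4\pi/3$. In such a sector a nonzero function of exponential type obeys exponential lower bounds on most of each dyadic interval.

Second, one must know that $\det\rho$ does not vanish identically. This is where \cite{FKSW26} uses a small field. We show instead that on the imaginary axis $\rho$ is, up to a bounded error, a nonzero multiple of a large positive definite matrix. Its definiteness comes from unique continuation.

Third, for Theorem~\ref{thm:sharp} we prescribe the ground state outside the well and then construct the potential. The far field is described by an entire function of exponential type, which we choose to have zeros of very high order. The potential must be real, which means that the current must be divergence free. We arrange this by solving a transport equation around an annulus.

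\subsection*{Outline}

Theorems~\ref{thm:hop}, \ref{thm:split} and \ref{thm:sharp} are proved in Sections~\ref{sec:hop}, \ref{sec:split} and \ref{sec:sharp}. Appendix~\ref{app:special} states the facts about special functions that we use, and Appendix~\ref{app:complex} proves the complex analysis lemma.

In the proofs we take $B=2$. The general case follows by dilation, which preserves $Bd^2$, $Ld$ and $L/(aB)$, and multiplies all energies by one constant. This constant does not affect Theorem~\ref{thm:avg} or \eqref{eq:levels}, nor the little-$o$ estimate from which we deduce Theorem~\ref{thm:sharp}. We put
\[
\nu=\frac12-\frac E4\notin\{0,-1,-2,\dots\},\qquad f_j=V\varphi_j .
\]
Thus $f_j$ is bounded and supported in $\{|x|\le a\}$, and $\varphi_j=-(K-E)^{-1}f_j$. Constants denoted by $C$ may depend on $V$ and $E$ unless they are called absolute.

\section{Proof of Theorem~\ref{thm:hop}}\label{sec:hop}

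We deduce the theorem from a bound on a negative moment.

\begin{thm}\label{thm:avg}
There are absolute constants $c_0,C_0>0$ such that, for all sufficiently large $R$,
\[
\frac1R\int_R^{2R}\big(e^{Bt^2}s_m(t)\big)^{-c_0/(maBR)}\dd t\le C_0 .
\]
\end{thm}

By Jensen's inequality, the mean of $(-\log s_m(t)-Bt^2)_+$ over $[R,2R]$ is then $O(R)$. The corresponding bound in \cite[Theorem~2.1]{FKSW26} is $O(R^{1+\eta})$ for $\eta>0$.

The function theory is contained in the next lemma, a variant of the classical minimum modulus estimates of Cartan type (see \cite{Lev96}). Let
\[
S=\{z\ne0:\ |\arg z|<2\pi/3\}.
\]

\begin{lem}\label{lem:complex}
There are absolute constants $c,C>0$ with the following property. If $F\not\equiv0$ is holomorphic in $S$ and $|F(z)|\le M_0e^{\tau|z|}$ there, with $M_0\ge1$ and $\tau>0$, then for all sufficiently large $R$
\[
\frac1R\int_{R/2}^{2R}|F(t)|^{-c/(\tau R)}\dd t\le C .
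\]
\end{lem}

We will apply it to the determinant of $q(z)=e^{2z^2}\rho(z)$.

\subsection{Holomorphicity and the upper bound}

The kernel of $(K-E)^{-1}$ is
\begin{equation}\label{eq:G}
G(x,y)=\frac{\Gamma(\nu)}{4\pi}e^{-ix\wedge y}e^{-|x-y|^2/2}\,U(\nu,1,|x-y|^2),
\end{equation}
where $U$ is Tricomi's function; see \cite[Lemma~5.1]{KP04}. The eigenfunctions are locally bounded, so \eqref{eq:G} and \eqref{eq:U} give
\begin{equation}\label{eq:decay}
|\varphi_j(x)|\le Ce^{-|x|^2/2+2a|x|}.
\end{equation}

\begin{prop}\label{prop:upper}
Let $z_0=2a+1$. The matrix $q$ extends holomorphically to $z_0+S$, and $\|q(z)\|\le C(1+|z|)^{2|\nu|}e^{4a|z|}$ there.
\end{prop}

\begin{proof}
We have $\rho_{jl}(d)=-\iint\overline{f_j(x)}\,e^{2idx_2}G(x-2d,y)f_l(y)\dd x\dd y$. Inserting \eqref{eq:G} and expanding the Gaussian, we find for real $z>a$
\[
q_{jl}(z)=-\frac{\Gamma(\nu)}{4\pi}\iint\overline{f_j(x)}f_l(y)\,
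e^{x\bar y-\frac12|x|^2-\frac12|y|^2}\,e^{2z(x-\bar y)}\,
U\big(\nu,1,(2z-x+y)(2z-\bar x+\bar y)\big)\dd x\dd y .
\]
This is the representation used in \cite{FKSW26}, written in complex coordinates.

If $z\in z_0+S$, the distance from $2z$ to $\CC\setminus S$ is at least $\sqrt3z_0>2a+1$. For $|x|,|y|\le a$, both factors in the last argument of $U$ therefore lie in $S$ and have modulus at least $1$. We regard their product as a point of the Riemann surface of the logarithm, whose argument is the sum of their principal arguments. This sum lies in $(-4\pi/3,4\pi/3)$, and it is zero when $z$ is real. The integrand is thus holomorphic in $z\in z_0+S$. The bound follows from \eqref{eq:U} and $|x-\bar y|\le2a$.
\end{proof}

\subsection{The determinant does not vanish identically}

\begin{prop}\label{prop:nonzero}
There are arbitrarily large real $d$ with $\det\rho(d)\ne0$.
\end{prop}

\begin{proof}
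\emph{Step 1: the Landau gauge.} The transformation
\[
\hat f(k,t)=\pi^{-1/2}\int_\RR e^{2ikx_1}e^{-ix_1t}f(x_1,t)\dd x_1
\]
is unitary on $L^2(\RR^2)$. It turns $K$ into the family $-\partial_t^2+4(t-k)^2$, and $T_{2d}$ into multiplication by $e^{4ikd}$. Each $\hat f_j(k,t)$ vanishes for $|t|>a$, is entire in $k$, and is bounded by $Ce^{2a|\Im k|}$.

Let $Y$ and $\widetilde Y$ be the solutions of $-Y''+4t^2Y=EY$ described in Appendix~\ref{app:special}. The Green function of $-\partial_t^2+4(t-k)^2-E$ is $\kappa Y(t_>-k)Y(k-t_<)$, where $\kappa\ne0$ is a constant, $t_>=\max(t,t')$ and $t_<=\min(t,t')$. Hence
\begin{equation}\label{eq:fourier}
\rho(d)=-\int_\RR e^{4ikd}M(k)\dd k,\qquad
M_{jl}(k)=\kappa\iint\overline{\hat f_j(\bar k,t)}\,\hat f_l(k,t')\,Y(t_>-k)Y(k-t_<)\dd t\dd t' .
\end{equation}
The matrix $M$ is entire, and it is integrable on $\RR$ by Plancherel's theorem. Define the entire functions
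\[
A_l(k)=\int\hat f_l(k,t)\,Y(k-t)\dd t .
\]
By \eqref{eq:Y}, $A_l(k)=O(e^{-k^2/2})$ as $k\to+\infty$.

\emph{Step 2: the $A_l$ are linearly independent.} Suppose $\sum\xi_lA_l\equiv0$ and put $\varphi=\sum\xi_l\varphi_l$. For $t>a$,
\[
\hat\varphi(k,t)=-\kappa\,Y(t-k)\sum_l\xi_lA_l(k)=0 .
\]
So $\varphi$ vanishes in the half-plane $x_2>a$. It belongs to $H^2_{\rm loc}$ and satisfies $|\nabla^2\varphi|\le C(|\varphi|+|\nabla\varphi|)$ on each bounded set, where $\nabla^2$ is the Laplacian. A function with these properties that vanishes on an open set vanishes identically \cite[Section~17.2]{Hor85}. Hence $\xi=0$.

\emph{Step 3: estimates in two sectors.} The connection formula \eqref{eq:connect} gives
\[
Y(t_>-k)Y(k-t_<)=\gamma_1Y(k-t)Y(k-t')+\gamma_2\widetilde Y(k-t_>)Y(k-t_<),\qquad\gamma_1\ne0 .
\]
Accordingly we write
\[
M_{jl}(k)=\gamma\,\overline{A_j(\bar k)}A_l(k)+\widetilde M_{jl}(k),\qquad\gamma=\kappa\gamma_1\ne0 .
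\]
Let $|t|,|t'|\le a$ and let $|k|$ be large. If $0\le\arg k\le2\pi/3$, then $-\Re k\le\Im k$, and \eqref{eq:Y} yields
\[
|\widetilde Y(k-t_>)Y(k-t_<)|\le C|k|^{-1}e^{-2(t_>-t_<)\Re k}\le C|k|^{-1}e^{4a\Im k}.
\]
If $5\pi/6\le\arg k\le\pi$, we apply \eqref{eq:connect} to the other factor:
\[
Y(t_>-k)Y(k-t_<)=\gamma_1Y(t-k)Y(t'-k)+\gamma_2Y(t_>-k)\widetilde Y(t_<-k).
\]
Here $\Re k^2\ge|k|^2/2$, so the first term is $O(e^{-|k|^2/2})$. The second is $O(|k|^{-1}e^{2(t_>-t_<)\Re k})=O(|k|^{-1})$. We conclude that
\begin{equation}\label{eq:Mbound}
\begin{aligned}
\|\widetilde M(k)\|&\le C(1+|k|)^{-1}e^{8a\Im k}&&(0\le\arg k\le2\pi/3),\\
\|M(k)\|&\le C(1+|k|)^{-1}e^{8a\Im k}&&(5\pi/6\le\arg k\le\pi).
\end{aligned}
\end{equation}

\emph{Step 4: rotation of contours.} Split the integral in \eqref{eq:fourier} at $k=0$. For real $d>2a$, Jordan's lemma and \eqref{eq:Mbound} give
\begin{equation}\label{eq:rotated}
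\rho(d)=-\gamma J(d)-\int_0^{e^{2\pi i/3}\infty}e^{4ikd}\widetilde M(k)\dd k+\int_0^{e^{5\pi i/6}\infty}e^{4ikd}M(k)\dd k,
\end{equation}
where
\[
J_{jl}(d)=\int_0^\infty e^{4ikd}\,\overline{A_j(k)}A_l(k)\dd k
\]
is entire. Consider the connected open set
\[
\mathcal D=\{d\in\CC:\ |d|>9a,\ -7\pi/12<\arg d<\pi/12\}.
\]
For $d\in\mathcal D$ and $k$ on either ray in \eqref{eq:rotated}, we have $\pi/12<\arg(kd)<11\pi/12$, and so $|e^{4ikd}|\le e^{-|k||d|}$. By \eqref{eq:Mbound}, the last two terms in \eqref{eq:rotated} are bounded holomorphic functions on $\mathcal D$. Thus $\rho$ continues to $\mathcal D$, and $\rho=-\gamma J+O(1)$ there.

\emph{Step 5: positivity.} For $\tau>0$ and a unit vector $\xi\in\CC^m$,
\[
\ip{\xi}{J(-i\tau)\xi}=\int_0^\infty e^{4k\tau}\Big|\sum_l\xi_lA_l(k)\Big|^2\dd k\ge e^{4\tau}\int_1^2\Big|\sum_l\xi_lA_l(k)\Big|^2\dd k .
\]
By Step 2 and analyticity, the last integral has a positive lower bound independent of $\xi$. Hence $\rho(-i\tau)$ is invertible for large $\tau$. By the identity theorem, $\det\rho$ cannot vanish for all large real $d$.
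\end{proof}

\subsection{Applying Lemma~\ref{lem:complex}}

Put $F(z)=\det q(z_0+z)$. By Propositions~\ref{prop:upper} and \ref{prop:nonzero}, $F$ satisfies the hypotheses of Lemma~\ref{lem:complex} with $\tau=5ma$. For large $R$ and $t\in[R,2R]$ we have $t-z_0\in[R/2,2R]$ and $\|q(t)\|\le e^{10aR}$. Therefore
\[
e^{2t^2}s_m(t)\ge\frac{|\det q(t)|}{\|q(t)\|^{m-1}}\ge e^{-2\tau R}|F(t-z_0)| .
\]
Raising this to the power $-c/(\tau R)$ and integrating proves Theorem~\ref{thm:avg}.

On $Z_L\cap[R,2R]$ the integrand in Theorem~\ref{thm:avg} is at least $e^{c_0L/(maB)}$. This gives \eqref{eq:dist}. The part of $[R,2R]$ where \eqref{eq:main} fails is contained in $Z_L$ with $L=\inf_{[R,2R]}\omega$. Its measure is therefore $o(R)$ if $\omega\to\infty$, and at most $C_0/R$ if $\omega(d)\ge2c_0^{-1}maB\log d$. Summation over dyadic intervals completes the proof of Theorem~\ref{thm:hop}.\qed

\section{Proof of Theorem~\ref{thm:split}}\label{sec:split}

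The reduction to the localized states is standard; compare \cite{HS84,FSW22,FKSW26}. We give the details because $E$ may be degenerate and may lie between Landau levels.

Let $\psi_1,\dots,\psi_{2m}$ be the functions $T_{-d}\varphi_j$ followed by the functions $T_d\varphi_j$. Since $(H-E)T_{\pm d}\varphi_j=V_\mp T_{\pm d}\varphi_j$, the decay estimate \eqref{eq:decay} gives, with $\epsilon_d=e^{-2d^2+Cd}$,
\begin{equation}\label{eq:quasi}
\begin{gathered}
\|(H-E)\psi_j\|\le\epsilon_d,\qquad\ip{\psi_j}{\psi_l}=\delta_{jl}+O(e^{-d^2+Cd}),\\
\big(\ip{\psi_j}{(H-E)\psi_l}\big)_{j,l}=\begin{pmatrix}0&\rho\\ \rho^*&0\end{pmatrix}+O(\epsilon_d^2).
\end{gathered}
\end{equation}
Let $\Pi$ be the spectral projection of $H$ onto $[E-g,E+g]$.

We claim that $\operatorname{rank}\Pi\le2m$ for large $d$. If not, there is a unit vector $\psi\in\operatorname{Ran}\Pi$ orthogonal to all $\psi_j$. Choose smooth real functions $\chi_\pm$ of $x_1/d$ with $\chi_-^2+\chi_+^2=1$ and $\chi_\pm=1$ for $\pm x_1\ge d/2$. Put $h_\pm=K+V_\pm$. For $d>2a$,
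\[
(h_\pm-E)\chi_\pm\psi=\chi_\pm(H-E)\psi+[K,\chi_\pm]\psi .
\]
The commutator term is $O(1/d)$, because $\|(P-X^\perp)\psi\|\le C$. Hence
\[
\sum_\pm\|(h_\pm-E)\chi_\pm\psi\|^2\le g^2+o(1).
\]
On the other hand, $\ip{T_{\pm d}\varphi_j}{\chi_\pm\psi}=\ip{(\chi_\pm-1)T_{\pm d}\varphi_j}{\psi}=o(1)$. Since $h_\pm$ is unitarily equivalent to $h$, the same sum is at least $4g^2-o(1)$. This contradiction proves the claim.

By \eqref{eq:quasi} and the spectral theorem, $\|(1-\Pi)\psi_j\|\le\epsilon_d/g$. Replacing each $\psi_j$ by $\Pi\psi_j$ therefore changes both matrices in \eqref{eq:quasi} by $O(\epsilon_d^2)$. In particular, the $\Pi\psi_j$ form a basis of $\operatorname{Ran}\Pi$. We orthonormalize them by the inverse square root of their Gram matrix. As $\|\rho\|=O(\epsilon_d)$, the matrix of $H-E$ in the resulting basis is
\[
\begin{pmatrix}0&\rho\\ \rho^*&0\end{pmatrix}+O(e^{-3d^2+Cd}).
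\]
The first term has eigenvalues $\pm s_j(d)$, so Weyl's inequality gives \eqref{eq:levels}. If $E=\inf\sigma(h)$, the IMS localization formula with the cutoffs $\chi_\pm$ gives $H\ge E-O(d^{-2})$, and $H$ has no spectrum below $E-g$.

Finally, let $d$ be large, $0\le L\le Bd/4$ and $d\notin Z_L$. Then $s_m(d)\ge e^{-\frac54Bd^2}$, and \eqref{eq:levels} gives $\Delta(d)\ge s_m(d)\ge e^{-Bd^2-Ld}$. The remaining assertions follow from Theorem~\ref{thm:hop}, after replacing $\omega(d)$ by $\min(\omega(d),Bd/4)$.\qed

\begin{rem}
Theorems~\ref{thm:hop} and \ref{thm:split} also hold, with $m=1$, for two different wells that have $E$ as a common simple eigenvalue (take the smaller of the two values of $g$). This includes the pair $V(x)$, $V(-x)$ used in \cite{FSW25a,BFG+26}. Only Step 5 of Proposition~\ref{prop:nonzero} changes. Now $J(d)=\int_0^\infty e^{4ikd}\overline{A(k)}A'(k)\dd k$ with two nonzero entire functions $A,A'$, and $|J(d)|\le Ce^{C|d|^2}$. If $\rho$ vanished for large $d$, then $J$ would be bounded on $\mathcal D$ and on the upper half-plane. The remaining sector has opening less than $\pi/2$, so $J$ would be constant by the Phragm\'en--Lindel\"of and Liouville theorems. Since $J(i\tau)\to0$ as $\tau\to+\infty$, this forces $\overline AA'=0$ on $(0,\infty)$, a contradiction.
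\end{rem}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

We use polar coordinates $x=re^{i\phi}$. On functions of angular momentum $n\in\ZZ$, the operator $K+V_0$ acts as
\[
h_n=-\partial_r^2-r^{-1}\partial_r+(n/r-r)^2+V_0 .
\]

\subsection{The radial well}

The following fact is of a well-known type (see \cite{AHS81}). We include the short proof.

\begin{lem}
The ground-state energy $E$ of $K+V_0$ is simple and less than $2$. The ground state $\varphi_0$ is radial and can be taken positive.
\end{lem}

\begin{proof}
Each $h_n$ has discrete spectrum, and its lowest eigenvalue is simple with a positive eigenfunction. Let $(E,\varphi_0)$ be the lowest eigenpair of $h_0$. The trial state $e^{-r^2/2}$ shows that $E<2$. For $n<0$ we have $h_n\ge E+2|n|$.

Write $\varphi_0=e^{-r^2/2}u$. Then $(re^{-r^2}u')'=re^{-r^2}(V_0+2-E)u$. The function $re^{-r^2}u'$ vanishes at $0$ and at $\infty$, and $V_0+2-E$ is nondecreasing and eventually positive. Hence $u'\le0$ and $u'\not\equiv0$. For $n\ge1$,
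\[
(h_n-E)(r^n\varphi_0)=-2nr^{n-1}e^{-r^2/2}u'\ge0 .
\]
Pairing this with the positive ground state of $h_n$ shows that $\inf\sigma(h_n)>E$.
\end{proof}

From now on $E$ is this energy, so $\nu>0$. For $|x|>|w|$ define
\[
\Phi_w(x)=e^{-|x|^2/2+wx}\,U\big(\nu,1,x(\bar x-w)\big).
\]
We have $e^{|x|^2/2}(K-2)e^{-|x|^2/2}=-4(\partial_x-\bar x)\partial_{\bar x}$. Together with Kummer's equation $\zeta U''+(1-\zeta)U'=\nu U$, this gives $(K-E)\Phi_w=0$. The decaying radial solutions are the multiples of $\Phi_0$, so we may scale $\varphi_0$ to equal $\Phi_0$ for $|x|\ge a$.

\subsection{Prescribing the ground state outside the well}

Put $r_0=a/8$. Let $F$ be an entire function with real Taylor coefficients and $|F^{(j)}(0)|\le(r_0/2)^j$ for all $j\ge0$. Its Borel transform $\mathcal F(w)=\sum_{j\ge0}F^{(j)}(0)w^{-j-1}$ is bounded by $2/r_0$ on $|w|=r_0$. Define
\begin{equation}\label{eq:psi}
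\psi(x)=\frac1{2\pi i}\oint_{|w|=r_0}\mathcal F(w)\Phi_w(x)\dd w\quad(|x|>r_0),\qquad
\mu=\sup_{|w|=r_0}|\mathcal F(w)-w^{-1}| .
\end{equation}
Then $(K-E)\psi=0$ and $\psi(\bar x)=\overline{\psi(x)}$, and $\psi$ has Gaussian decay. If $F=1$, then $\mu=0$ and $\psi=\Phi_0$.

\begin{prop}\label{prop:realize}
If $\mu$ is sufficiently small, there is a smooth real $V\le0$, equal to $V_0$ for $|x|\ge0.9a$, such that $E$ is the simple ground-state energy of $K+V$ and a ground state equals $\psi$ for $|x|\ge a$. Moreover, $\|V-V_0\|_{C^k}\le C_k\mu$ for each $k$.
\end{prop}

\begin{proof}
In this proof $O(\mu)$ denotes a function bounded by $C_k\mu$ in $C^k$ for each $k$.

\emph{Step 1: continuation into the well.} For $a\le r\le2a$ and $|w|=r_0$, the function
\[
\Phi_w(re^{i\phi})=e^{-r^2/2+wre^{i\phi}}U(\nu,1,r^2-wre^{i\phi})
\]
extends holomorphically in the variable $e^{i\phi}$ to a neighborhood of the closed disc of radius $4$. Hence
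\[
\psi-\Phi_0=\sum_{n\ge0}y_n(r)e^{in\phi},\qquad|\partial_r^jy_n(r)|\le C_j\mu4^{-n}\quad(a\le r\le2a).
\]
The $y_n$ are real. Extend them to $r\ge a/2$ as solutions of $h_ny_n=Ey_n$. In the variable $t=\log r$ this equation reads $\partial_t^2y_n=(n^2+O(n+1))y_n$. Gronwall's inequality for the vector $(y_n,\partial_ty_n/(n+1))$ shows that its norm grows by at most a factor $C2^n$ between $r=a$ and $r=a/2$. Using the equation for higher derivatives, we get $|\partial_r^jy_n|\le C_j\mu(n+1)^j2^{-n}$ on $[a/2,2a]$. Therefore
\[
\widetilde\psi=\varphi_0+\sum_{n\ge0}y_n(r)e^{in\phi}
\]
is a smooth solution of $(K+V_0-E)\widetilde\psi=0$ in $r>a/2$. It equals $\psi$ for $r\ge a$, and $\widetilde\psi=\varphi_0+O(\mu)$ on the annulus $\mathcal A=\{a/2<r<a\}$. On $\mathcal A$ we may write $\widetilde\psi=|\widetilde\psi|e^{i\vartheta}$, where $\vartheta=O(\mu)$ is odd in $\phi$ and $|\widetilde\psi|$ is even in $\phi$.

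\emph{Step 2: the equation for the current.} Let $\chi(r)\in[0,1]$ be smooth, equal to $0$ for $r\le0.7a$ and to $1$ for $r\ge0.8a$. On $\mathcal A$ put
\[
\theta=\chi\vartheta,\qquad\Omega=r-r^{-1}\partial_\phi\theta,\qquad\beta=-r\,\partial_r\theta/\Omega .
\]
For small $\mu$, the function $\Omega$ is positive and even in $\phi$, while $\beta=O(\mu)$ is odd in $\phi$. If $\varphi=\sqrt\varrho\,e^{i\theta}$ with $\varrho>0$, then
\begin{equation}\label{eq:current}
r\Im(\bar\varphi K\varphi)=-r\operatorname{div}\big(\varrho(\nabla\theta-x^\perp)\big)=\mathcal T(\Omega\varrho),\qquad
\mathcal Tp:=\partial_\phi p+\partial_r(\beta p).
\end{equation}
We look for a density $\varrho$ that makes this expression vanish. As a first approximation take $\varrho_1=\chi|\widetilde\psi|^2+(1-\chi)\varphi_0^2$. The error $\mathcal E=\mathcal T(\Omega\varrho_1)$ is $O(\mu)$ and is odd in $\phi$. It is supported in $0.7a\le r\le0.8a$, because $\varphi_0$ and $\widetilde\psi$ solve an equation with a real potential.

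\emph{Step 3: removing the error.} Solve the linear transport equation
\[
\mathcal Tp=-\mathcal E,\qquad p(r,0)=0,
\]
by characteristics, treating $\phi\in[-2\pi,2\pi]$ as time. To do so on the whole $r$-line, first multiply $\beta$ by a cutoff in $r$ that equals $1$ on $[0.6a,0.9a]$. For small $\mu$ the characteristics move by less than $a/20$. Thus $p$ is supported in $0.65a\le r\le0.85a$, and the cutoff has no effect. Also $p=O(\mu)$.

Since $\beta$ and $\mathcal E$ are odd in $\phi$, the function $p(r,-\phi)$ solves the same initial value problem. So $p$ is even in $\phi$, and in particular $p(\cdot,\pi)=p(\cdot,-\pi)$. The coefficients are $2\pi$-periodic, so uniqueness shows that $p$ is $2\pi$-periodic. It is therefore a smooth, compactly supported function on $\mathcal A$.

\emph{Step 4: the potential.} Put $\varrho=\varrho_1+p/\Omega>0$ and $\varphi=\sqrt\varrho\,e^{i\theta}$. This function equals $\varphi_0$ for $r\le0.6a$ and $\widetilde\psi$ for $r\ge0.9a$, and we use these formulas to extend it to the plane. Set $V=E-K\varphi/\varphi$ on $\mathcal A$ and $V=V_0$ elsewhere. By \eqref{eq:current}, $V$ is real. The difference $V-V_0$ is $O(\mu)$ and is supported in $0.6a\le r\le0.9a$, where $V_0$ is bounded above by a negative constant. Hence $V\le0$ for small $\mu$.

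By construction $\varphi\in L^2$ and $(K+V)\varphi=E\varphi$. Once $\|V-V_0\|_\infty$ is smaller than the spectral gap of $K+V_0$, the second min--max value of $K+V$ exceeds $E$. So $E$ is the lowest eigenvalue and is simple.
\end{proof}

\subsection{A far field with zeros of high order}

Put $\alpha=a/400$ and $t_n=2^n/\alpha$, and consider the even entire function
\[
F(z)=\prod_{n\ge N}\Big(1-\frac{z^2}{t_n^2}\Big)^{2^n}.
\]
Use $\log(1+y^2)\le2\sqrt y$ for the terms with $t_n\le|z|$, and $\log(1+y^2)\le y^2$ for the others. Summing two geometric series gives
\begin{equation}\label{eq:type}
\prod_{n\ge N}\big(1+|z|^2/t_n^2\big)^{2^n}\le e^{9\alpha|z|}.
\end{equation}
By Cauchy's estimates, $|F^{(j)}(0)|\le(9e\alpha)^j\le(r_0/2)^j$. As $N\to\infty$, $F\to1$ locally uniformly, so $\mu\to0$ by dominated convergence. Fix $N$ so large that Proposition~\ref{prop:realize} applies and gives $\|V-V_0\|_{C^k}<\varepsilon$. The function $\psi$ in \eqref{eq:psi} is even, because $F$ is even.

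Given $L\ge0$, put
\[
\Lambda=L+3a,\qquad\eta=\tfrac13e^{-18-\Lambda/\alpha}.
\]
If $n\ge N$ and $|z-t_n|\le\eta t_n$, then $|1-z^2/t_n^2|\le3\eta$ and $|z|\le2t_n$. Bounding the other factors by \eqref{eq:type}, we obtain
\begin{equation}\label{eq:Fsmall}
|F(z)|\le(3e^{18}\eta)^{2^n}=e^{-\Lambda t_n}.
\end{equation}

\begin{lem}\label{lem:small}
For large $n$ and $|x-t_n|\le\eta t_n/2$, we have $|\psi(x)|\le3e^{-|x|^2/2-\Lambda t_n}$.
\end{lem}

\begin{proof}
For $|w|\le|x|/2$ we have $\Re\,x(\bar x-w)\ge|x|^2/2\ge1$, so $|U(\nu,1,x(\bar x-w))|\le1$ by \eqref{eq:Upos}. Hence
\[
U(\nu,1,x(\bar x-w))=\sum_{j\ge0}b_j(x)w^j,\qquad|b_j(x)|\le(2/|x|)^j .
\]
Since $F^{(j)}(x)=\frac1{2\pi i}\oint w^je^{wx}\mathcal F(w)\dd w$, we obtain
\[
\psi(x)=e^{-|x|^2/2}\sum_{j\ge0}b_j(x)F^{(j)}(x),\qquad|F^{(j)}(x)|\le2r_0^je^{r_0|x|}.
\]
For $j\le\eta t_n/2$, Cauchy's estimate and \eqref{eq:Fsmall} give
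\[
|F^{(j)}(x)|\le j!\,(\eta t_n/2)^{-j}e^{-\Lambda t_n}\le e^{-\Lambda t_n}.
\]
These terms contribute at most $2e^{-\Lambda t_n}$ to the sum. For large $n$ the remaining terms contribute at most $4e^{r_0|x|}(2r_0/|x|)^{\eta t_n/2}$. This is $e^{-\frac12\eta t_n\log t_n+O(t_n)}$, which is eventually less than $e^{-\Lambda t_n}$.
\end{proof}

Let $I_n=\{d:\ |d-t_n/2|\le\eta t_n/8\}$. For large $n$, $d\in I_n$ and $|x|\le a$, the point $2d-x$ satisfies the hypothesis of Lemma~\ref{lem:small}, and $t_n\ge d$. Since $\psi$ is even,
\[
|\rho(d)|\le C\sup_{|x|\le a}|\psi(2d-x)|\le Ce^{-2d^2+2ad-\Lambda d}=Ce^{-2d^2-Ld-ad}.
\]
By \eqref{eq:levels}, $\Delta(d)\le2|\rho(d)|+O(e^{-8d^2/3})$. Thus
\[
\max(|\rho(d)|,\Delta(d))=o(e^{-2d^2-Ld})\qquad(d\in I_n,\ n\to\infty).
\]
For large $R$, the interval $[R,2R]$ contains one of the points $t_n/2$, and then it contains at least one half of $I_n$. That half has length at least $\eta R/4$. Finally, $\eta=\frac13e^{-1218}e^{-400L/a}$, which proves Theorem~\ref{thm:sharp}.\qed

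\appendix

\section{Tricomi and Weber functions}\label{app:special}

Tricomi's function $U(\nu,1,\zeta)$ is holomorphic in $\zeta$ on the Riemann surface of the logarithm. It satisfies $U(\nu,1,\zeta)\sim\zeta^{-\nu}$ as $\zeta\to\infty$, uniformly in closed subsectors of $|\arg\zeta|<3\pi/2$ \cite[(13.7.3)]{DLMF}. Hence, for real $\nu$,
\begin{equation}\label{eq:U}
|U(\nu,1,\zeta)|\le C|\zeta|^{-\nu}\qquad(|\zeta|\ge1,\ |\arg\zeta|\le4\pi/3).
\end{equation}
For $\nu>0$ and $\Re\zeta>0$ we have $U(\nu,1,\zeta)=\Gamma(\nu)^{-1}\int_0^\infty e^{-t\zeta}t^{\nu-1}(1+t)^{-\nu}\dd t$, and so
\begin{equation}\label{eq:Upos}
|U(\nu,1,\zeta)|\le(\Re\zeta)^{-\nu}.
\end{equation}

The parabolic cylinder function $D_p$ is entire, and $D_p(z)\sim z^pe^{-z^2/4}$ uniformly in closed subsectors of $|\arg z|<3\pi/4$ \cite[(12.9.1)]{DLMF}. The functions
\[
Y(t)=D_{-\nu}(2t),\qquad\widetilde Y(t)=D_{\nu-1}(-2it)
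\]
solve $-Y''+4t^2Y=EY$, and $Y$ is real on $\RR$. The Wronskian of $Y(t)$ and $Y(-t)$ is a nonzero multiple of $1/\Gamma(\nu)$ \cite[Section~12.2]{DLMF}, so it does not vanish. For large $|t|$ with $-\pi/5\le\arg t\le7\pi/10$,
\begin{equation}\label{eq:Y}
|Y(t)|\le C|t|^{-\nu}e^{-\Re t^2},\qquad|\widetilde Y(t)|\le C|t|^{\nu-1}e^{\Re t^2}.
\end{equation}
As $t\to\infty$ along the positive imaginary axis, $\widetilde Y(t)$ tends to zero while $|Y(t)|$ and $|Y(-t)|$ tend to infinity. Thus $\widetilde Y$ is proportional to neither $Y(t)$ nor $Y(-t)$, and
\begin{equation}\label{eq:connect}
Y(-t)=\gamma_1Y(t)+\gamma_2\widetilde Y(t)\qquad\text{with }\gamma_1\ne0 .
\end{equation}

\section{Proof of Lemma~\ref{lem:complex}}\label{app:complex}

All constants in this appendix are absolute. For $|\zeta|<1$ put $w=1+\zeta$, so that $Rw^{4/3}\in S$. For $|\phi|\le\pi/2$ we have
\[
1+2\cos(4\phi/3)\le\tfrac83\big(\tfrac\pi2-|\phi|\big)\le\tfrac{4\pi}3\cos\phi .
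\]
Since $|w|\le2$, it follows that $|w|^{4/3}+2\Re w^{4/3}\le6\Re w$. With $N=\tau R$, the function
\[
\Theta(\zeta)=M_0^{-1}F(Rw^{4/3})\exp\big(-N(6w-2w^{4/3})\big)
\]
therefore satisfies $|\Theta|\le1$ and $|\Theta(\zeta)|\le|F(Rw^{4/3})|$ in the unit disc.

Fix $t_0>0$ with $F(t_0)\ne0$, and let $w_0=(t_0/R)^{3/4}$ and $\zeta_0=w_0-1$. As $R\to\infty$ we have $w_0\to0$ and $Nw_0\to\infty$. This is where the opening of $S$ is used. For large $R$,
\begin{equation}\label{eq:anchor}
-\log|\Theta(\zeta_0)|\le\log\frac{M_0}{|F(t_0)|}+6Nw_0\le7Nw_0 .
\end{equation}
Let $\zeta_j$ be the zeros of $\Theta$, repeated according to multiplicity. Blaschke factorization gives
\[
-\log|\Theta|=u+\sum_jg_j,\qquad g_j(\zeta)=\log\left|\frac{1-\bar\zeta_j\zeta}{\zeta-\zeta_j}\right|\ge0,
\]
where $u\ge0$ is harmonic. By \eqref{eq:anchor} and Harnack's inequality, $u(0)\le2u(\zeta_0)/w_0\le14N$. Hence $u\le98N$ on $I=[-\frac34,\frac34]$. Next,
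\[
g_j(\zeta_0)\ge\tfrac12\big(1-e^{-2g_j(\zeta_0)}\big)=\frac{(1-\zeta_0^2)(1-|\zeta_j|^2)}{2|1-\bar\zeta_j\zeta_0|^2}\ge\frac{w_0}8(1-|\zeta_j|),
\]
so \eqref{eq:anchor} also gives $\sum_j(1-|\zeta_j|)\le56N$.

If $|\zeta_j|\ge7/8$ and $\zeta\in I$, then
\[
2g_j(\zeta)\le e^{2g_j(\zeta)}-1=\frac{(1-\zeta^2)(1-|\zeta_j|^2)}{|\zeta-\zeta_j|^2}\le128(1-|\zeta_j|).
\]
These zeros contribute at most $CN$ to $-\log|\Theta|$ on $I$. The other zeros, say $\zeta_1,\dots,\zeta_n$, number at most $448N$, and each satisfies $g_j(\zeta)\le\log(2/|\zeta-\zeta_j|)$.

Take $c=1/896$. If $n=0$, then $|\Theta|^{-c/N}\le C$ on $I$. Otherwise $c/N\le1/(2n)$, and the inequality of arithmetic and geometric means gives
\[
|\Theta(\zeta)|^{-c/N}\le C\prod_{j=1}^n\Big(\frac2{|\zeta-\zeta_j|}\Big)^{1/(2n)}\le\frac Cn\sum_{j=1}^n\Big(\frac2{|\zeta-\zeta_j|}\Big)^{1/2}\qquad(\zeta\in I).
\]
In both cases $\int_I|\Theta|^{-c/N}\dd\zeta\le C$. The map $\zeta\mapsto R(1+\zeta)^{4/3}$ has derivative at most $2R$ on $I$, and the image of $I$ contains $[R/2,2R]$. The lemma follows.\qed

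\end{document}
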